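# When can peer effects be detected without knowing the network?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for the existence of a consistent test of no peer effects in a linear panel model with an unknown network. The conditions apply to each network separately. With time effects and fixed $T$, a consistent test exists if and only if the interactions make the pooled regression of a unit's outcomes on its own covariates misspecified by more than $N^{-1/2}$. This never happens when covariates are identically distributed across units, however strong the peer effects are. When $T$ may grow and spillovers are spread evenly over units, the boundary is $Ts\to\infty$, where $s$ is the sum of squared spillovers per unit. In the linear-in-means model with $d$ peers it reads $T/d\to\infty$ and does not involve $N$. The boundary is attained by a randomization test that controls size in finite samples under arbitrary dependence in the errors.

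## 1 Introduction

Researchers who suspect that units influence one another rarely observe who influences whom. The network can be recovered from a long panel (de Paula et al., 2025), but most panels are short. A recent literature therefore asks only for a test of no peer effects that does not use the network. Boot and Juodis (2026) construct such a test, with correct asymptotic size when the number of periods $T$ is fixed and the number of units $N$ grows, and study its power numerically. This leaves open the question behind the approach: which peer effects can be detected with probability approaching one, by any test, and how many periods does that take?

We first answer this question for fixed $T$. The model has an arbitrary stable interaction matrix, heterogeneous slopes, individual and time effects, and heteroskedastic, serially correlated errors. Theorem 2 shows that a consistent test exists if and only if an explicit quantity $\Delta_N$ diverges. This quantity measures how well a unit's own covariates predict the time path of its exposure to its peers. It is zero if covariates are identically distributed across units. It is also zero if they have time-invariant means and the network is row-normalized. In these cases no valid test is consistent, even one designed with knowledge of all parameters and of the network up to the labels of its nodes.

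We then determine how long the panel must be. For every network that spreads spillovers evenly over units, Theorem 7 places the boundary at $Ts\to\infty$, where $s$ is the sum of squared spillovers per unit. If each unit responds to the mean outcome of $d$ peers, the number of periods must be large relative to $d$. Additional units neither help nor hurt. The test that attains the boundary remains valid under common factors, spatial correlation and serial correlation. It therefore separates peer effects from the correlated effects of Manski (1993).

The closest results on power are sufficient conditions. The test of Jung and Liu (2026) requires $T>N$. The test of Cai et al. (2026) is valid whenever both dimensions diverge. For a $d$-regular network with $T\le N$, their condition for consistency is $T^3/(Nd^2)\to\infty$. With bounded degree this is $T\gg N^{1/3}$, whereas we need only $T\to\infty$. Both papers assume independent errors, and both allow conditional heteroskedasticity, which our power results do not. Neither gives a lower bound that applies to all tests.

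Our lower bounds are related to the broken sample problem (Bai and Hsing, 2005; Jiao et al., 2025), where the hidden network is a perfect matching. Jiao et al. obtain the analogue of $Ts\to\infty$ in that case. Han and Niles-Weed (2024) compare shuffled independent observations with an i.i.d. sample. These papers use independence across pairs or units, which a general network lacks. Ramdas et al. (2016) prove a worst-case lower bound for cross-covariance testing from one chosen family of alternatives. Our bounds have to hold for each given network.

The proofs borrow several ideas. For fixed $T$ we make the units conditionally independent by a Gaussian decomposition, as in Bauerschmidt and Bodineau (2019). We then bound a permanent from below by matrix scaling, as in Linial et al. (2000). For growing $T$ we use exchangeable pairs (see Chatterjee, 2007) under a tilted law on permutations. The randomization test combines focal units (Aronow, 2012; Athey et al., 2018) with a cross-covariance statistic of the kind in Li and Chen (2012).

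Section 2 sets up the problem. Section 3 treats fixed $T$, and Section 4 treats longer panels. Section 5 concludes.

**Notation.** We write $\iota$ for a vector of ones, $|\cdot|$ for the Euclidean or Frobenius norm, and $\|\cdot\|$ for the spectral norm. Positive constants $c,C$ depend only on the constants in the assumptions, and $a\lesssim b$ means $a\le Cb$.

A random vector $\xi$ is $\mathrm{LS}(K)$ if $E[F^2\log(F^2/EF^2)]\le 2K\,E|\nabla F|^2$ for all smooth $F=F(\xi)$. We use three facts about this log-Sobolev property.

- It passes to independent products with the same constant and to $L$-Lipschitz images with constant $L^2K$. It implies sub-Gaussian tails about the mean (Ledoux, 2001).
- A bounded vector plus independent $\mathcal N(0,\tau^2I)$ noise has it, with a constant depending only on the bound and $\tau$ (Chen et al., 2021).
- It implies $E|F-EF|^r\le C\,E|\nabla F|^r$ for $r\in[2,3]$ (Aida and Stroock, 1994).

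## 2 Model and proposed test

### 2.1 A linear peer-effects model

Unit $i=1,\dots,N$ has outcomes $y_i\in\mathbb R^T$ and covariates $X_i\in\mathbb R^{T\times p}$. As in Boot and Juodis (2026),

$$y_i=\sum_{j\ne i}A_{ij}y_j+X_i\beta_i+\lambda_i\iota+\delta+u_i, \tag{1}$$

where $\delta\in\mathbb R^T$ holds the time effects and $A_{ii}=0$. All parameters may change with $N$. Let $G=(I-A)^{-1}$. Let $M(X)$ be the projection onto the orthogonal complement of the columns of $[\iota\;X]$, and put $M_i=M(X_i)$.

The null class $\mathcal P_0(L)$ contains the laws with independent units for which, for some $\delta$,

$$E[M_i(y_i-\delta)\mid X_i]=0,\qquad E[|M_i(y_i-\delta)|^2\mid X_i]\le L .$$

This is (1) with $A=0$ and $E[u_i\mid X_i]=0$, where $\beta_i$ and $\lambda_i$ may depend on $X_i$.

A test $\psi$ is a function of the data with values in $[0,1]$. For a law $P$, let $P^\pi$ be the law after the units are reordered by the permutation $\pi$, and let $\bar P$ be the average of the $P^\pi$. We call $\psi_N$ *consistent* against $P$ if $\min_\pi E_{P^\pi}\psi_N\to1$. The minimum expresses that the labels carry no information about the network. For tests that ignore the labels, this is ordinary consistency. Consistency implies $E_{\bar P}\psi_N\to1$.

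We will use the following form of the data-processing inequality:

$$E_P\psi\cdot\log(1/E_Q\psi)\le \mathrm{KL}(P,Q)+\log2 . \tag{2}$$

### 2.2 The test statistic

For an instrument $g(X)\in\mathbb R^T$, define

$$\hat c=\Big(\sum_iM_i\Big)^{+}\sum_iM_ig(X_i),\qquad \hat g_i=M_i\{g(X_i)-\hat c\},\qquad R_N(g)=\frac{\sum_i\hat g_i'y_i}{(\sum_i|\hat g_i|^2)^{1/2}},$$

with $0/0=0$. This statistic checks the conditional moment restriction of Chamberlain (1992). Since $\sum_i\hat g_i=0$, the time effects drop out, as with the balancing weights of Boot and Juodis (2026). Conditioning on the covariates gives $ER_N(g)^2\le L$ on $\mathcal P_0(L)$. Rejecting when $R_N(g)^2>L/\alpha$ is therefore a test of level $\alpha$.

The statistic makes no pairwise comparisons between units. We show that tests of this form nevertheless detect every alternative that can be detected consistently.

## 3 Theoretical results

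### 3.1 Comparison with an independent sample

The alternatives satisfy the following conditions.

**Assumption A1.** $T$ and $p$ are fixed, and there is a constant $K$ such that for all $N$:

(i) $\|A\|$, $\|G\|$, $|\beta_i|$ and $|Ey_i|$ are at most $K$.

(ii) The $X_i$ are independent and $|X_i|\le K$. With $\mu$ the average of their laws, $X_i$ has a $\mu$-density $p_i$ with values in $[1/K,K]$.

(iii) $u_i=\sigma_u\varepsilon_i+v_i$, where $\sigma_u\in[1/K,K]$, $\varepsilon_i$ is standard normal, and $v_i$ has mean zero and is $\mathrm{LS}(K)$. All $\varepsilon_i,v_i,X_i$ are mutually independent.

(iv) $\int M(X)\,d\mu\succeq K^{-1}(I-\iota\iota'/T)$.

Part (i) imposes no sparsity, symmetry or sign restriction. Part (ii) lets a unit's covariate distribution depend on its position in the network, so it allows homophily. Part (iii) covers normal errors with unit-specific covariance matrices whose eigenvalues are bounded above and away from zero, and bounded location mixtures of these. Part (iv) identifies the time effects.

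The next result shows that a shuffled sample from such a model cannot be told apart with certainty from an i.i.d. sample.

**Proposition 1.** *Let $z_i=(x_i,w_i)$ have fixed dimension, where the $x_i$ satisfy A1(ii) or are absent. Suppose the stacked vectors satisfy $w=Hx+e+\sigma_0\varepsilon$, where $x,e,\varepsilon$ are independent, $\varepsilon$ is standard normal, $e$ is $\mathrm{LS}(K)$, $\|H\|\le K$, $|Ew_i|\le K$ and $\sigma_0\in[1/K,K]$. Let $P$ be the law of $(z_1,\dots,z_N)$, let $q$ be the average of its marginals, and let $Q=q^{\otimes N}$. Then $E_{\bar P}\psi_N\to0$ implies $E_Q\psi_N\to0$.*

*Proof. Step 1: conditional independence.* Put $\sigma=\sigma_0/2$ and $\tau=\sigma_0/(2K)$. The matrix $(\sigma_0^2-\sigma^2)I-\tau^2HH'$ is positive semidefinite and bounded. We can therefore represent the data as

$$h=x+\tau\zeta,\qquad \theta=Hh+\tilde e,\qquad w=\theta+\sigma\tilde\varepsilon,$$

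where $x,\tilde e,\zeta,\tilde\varepsilon$ are independent, $\zeta$ and $\tilde\varepsilon$ are standard normal, and $\tilde e$ is $\mathrm{LS}(C)$.

Let $\xi_i=(h_i,\theta_i)$. The stacked vector $\xi$ is $\mathrm{LS}(C)$, and $\xi_i$ has bounded mean. Both statements remain true given $x_i$. Let $\phi_\sigma$ be the $\mathcal N(0,\sigma^2I)$ density. Given $\xi$, the $z_i$ are independent, with densities at $z=(x^0,w^0)$ equal to

$$f_i(z)=p_i(x^0)\,\ell_i\,\phi_\sigma(w^0-\theta_i),\qquad \ell_i=\frac{\phi_\tau(h_i-x^0)}{\int\phi_\tau(h_i-\cdot)\,p_i\,d\mu}.$$

Since $x_i$ is bounded, $|\log\ell_i|\le C(1+|h_i|)$ and $|\nabla\log\ell_i|\le C$. Gradients are with respect to $\xi$. The density of $q$ is $N^{-1}\sum_iEf_i$.

*Step 2: a moment bound.* We claim that for some $r\in(2,3]$,

$$\frac1N\sum_i\int E\big[(f_i+|\nabla f_i|)^r\big]\,q^{1-r}\le C. \tag{3}$$

Fix $z$. Let $E_0$ denote expectation given $x_i=x^0$, so that $E_0F(\xi)=E[\ell_iF(\xi)]$. Put $D=|w^0-\theta_i|$, $U(t)=-\log E_0e^{-tD^2}$ and $t_0=1/(2\sigma^2)$. Then $Ef_i(z)\asymp e^{-U(t_0)}$. Sub-Gaussian tails and Jensen's inequality give

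$$c|w^0|^2-C\le U(t_0)\le C(1+|w^0|^2).$$

The log-Sobolev inequality for $F=e^{-tD^2/2}$ reads $U\le(t+Ct^2)\,dU/dt$. Hence $U(3t_0/2)\ge(1+2\eta)U(t_0)$ for a constant $\eta>0$. Hölder's inequality with exponent $(1+2\eta)/(1+\eta)$ now gives, uniformly in $r\in[2,3]$,

$$E(f_i+|\nabla f_i|)^r\lesssim E_0\big[e^{C|h_i|}e^{-3t_0D^2/2}\big]\lesssim e^{-(1+\eta)U(t_0)}\lesssim e^{-c|w^0|^2}Ef_i(z).$$

The left side of (3) is thus at most $C\int e^{-c|w^0|^2}q^{2-r}$. Since $q\ge ce^{-C|w^0|^2}$, this is bounded when $r$ is close enough to 2.

*Step 3: the likelihood ratio.* Draw $Z_1,\dots,Z_N$ i.i.d. from $q$, independently of $\xi$, and put $W_{ij}=f_j(Z_i)/\{Nq(Z_i)\}$. Then

$$E_{\bar P}\psi=E[\psi(Z)\mathcal L],\qquad \mathcal L=N^N\operatorname{per}(W)/N!,$$

where $\operatorname{per}$ is the permanent. It suffices to show that $1/\mathcal L=O_p(1)$.

Let $\rho_i$ and $c_j$ be the row and column sums of $W$. Apply the Aida–Stroock inequality to $N^{-1}\sum_jf_j(z)$, whose squared gradient is $N^{-2}\sum_j|\nabla f_j|^2$. By (3), $E|\rho_i-1|^r\lesssim N^{-r/2}$. Given $\xi$, each $c_j$ is an average of i.i.d. variables with mean one. The Marcinkiewicz–Zygmund inequality and (3) give $\sum_jE|c_j-1|^r\lesssim N^{1-r/2}$. Also, given $\xi$, the $\rho_i$ are i.i.d. with mean one. It follows that

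$$\max_i|\rho_i-1|+\max_j|c_j-1|=o_p(1),\qquad |\rho-\iota|+|c-\iota|+\Big|\sum_i(\rho_i-1)\Big|=O_p(1). \tag{4}$$

By (3), $N^{-2}\sum_{i,j}(NW_{ij})^r=O_p(1)$. Thus $\sum_i(\sum_jW_{ij}^2)^{r/2}=O_p(N^{1-r/2})$, and likewise for columns. All rows and columns of $W$ therefore have Euclidean norm $o_p(1)$, uniformly.

Let $\mathcal I=\{i:|Z_i|\le R\}$ and $\mathcal J=\{j:|\xi_j|\le R\}$. On $\mathcal I\times\mathcal J$ we have $W_{ij}\ge\kappa/N$ with $\kappa=\kappa(R)>0$. Fix $\epsilon>0$. By the Hölder and Markov inequalities we can choose $R$ so that, with probability at least $1-\epsilon$, both sets have at least $N/2$ elements and

$$\sum_{(i,j)\notin\mathcal I\times\mathcal J}W_{ij}^2\le\tfrac14.$$

We work on this event.

*Step 4: scaling.* Let $\mathcal E(a,b)=\sum_{i,j}W_{ij}(a_i+b_j)^2$. If $\sum_{i\in\mathcal I}a_i=0$, the block $\mathcal I\times\mathcal J$ alone gives $\mathcal E\ge(\kappa/2)(|a_{\mathcal I}|^2+|b_{\mathcal J}|^2)$. Expanding the square and splitting the cross term at that block gives

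$$\mathcal E\ge(\tfrac12-o_p(1))(|a|^2+|b|^2)-(1+o_p(1))(|a_{\mathcal I}|^2+|b_{\mathcal J}|^2).$$

Together these show $\mathcal E\ge c_\kappa(|a|^2+|b|^2)$ on this subspace, outside an event of vanishing probability.

The function $\mathcal E-2(\iota-\rho)'a-2(\iota-c)'b$ is unchanged by $(a,b)\mapsto(a+t\iota,b-t\iota)$. It therefore has a global minimizer in the subspace. The first-order conditions say that $\widetilde W_{ij}=W_{ij}(1+a_i+b_j)$ has unit row and column sums. They also give $\mathcal E=(\iota-\rho)'a+(\iota-c)'b$. By (4), $|a|$, $|b|$ and $\mathcal E$ are $O_p(1)$.

Moreover, $\rho_ia_i=1-\rho_i-\sum_jW_{ij}b_j$ is $o_p(1)$ uniformly in $i$, and similarly for $b_j$. So $\widetilde W$ is doubly stochastic, outside an event of vanishing probability. The van der Waerden inequality (Egorychev, 1981; Falikman, 1981) states that such a matrix has permanent at least $N!/N^N$. Since $\widetilde W_{ij}\le W_{ij}e^{a_i+b_j}$,

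$$-\log\mathcal L\le\sum_ia_i+\sum_jb_j=\sum_{i,j}\widetilde W_{ij}(a_i+b_j)=\sum_i(1-\rho_i)+\mathcal E=O_p(1).$$

As $\epsilon$ was arbitrary, the result follows. ∎

### 3.2 The detection boundary in short panels

Let $m_i=Ey_i-G_{ii}E[X_i]\beta_i$, so that $E[y_i\mid X_i]=G_{ii}X_i\beta_i+m_i$. The vector $m_i$ contains the expected exposure of unit $i$ to the other units. Its average among units with covariates $X$ is $m(X)=N^{-1}\sum_ip_i(X)m_i$. Define

$$\Delta_N=N\min_{c\in\mathbb R^T}\int\big|M(X)\{m(X)-c\}\big|^2\,d\mu(X).$$

Let $c_N$ be the minimizer orthogonal to $\iota$, and put $g_N(X)=M(X)\{m(X)-c_N\}$.

**Theorem 2.** *Suppose Assumption A1 holds. Fix $\alpha\in(0,1)$ and $L\ge L_0(K,T,p)$. A consistent test with asymptotic level $\alpha$ on $\mathcal P_0(L)$ exists if and only if $\Delta_N\to\infty$. In that case the test based on $R_N(g_N)$ is consistent.*

*Proof. Necessity.* Pass to a subsequence on which $\Delta_N$ is bounded. Since $GG'\succeq(1+K)^{-2}I$, the reduced-form error contains an independent component $\sigma_0\varepsilon$ with $\sigma_0=\sigma_u/(1+K)$. Proposition 1 therefore applies to $z_i=(X_i,y_i)$.

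For $(X,y)\sim q$, let $q_0$ be the law of $(X,y-g_N(X))$, and put $Q_0=q_0^{\otimes N}$. We have

$$M(X)\{y-g_N(X)-c_N\}=M(X)\{y-m(X)\}.$$

Given $X$, this has mean zero and second moment at most a constant $L_0$. Thus $Q_0\in\mathcal P_0(L)$. Under $q$, the law of $y$ given $X$ is a location mixture of $\mathcal N(0,\sigma_0^2I)$. Convexity gives $\mathrm{KL}(Q_0,Q)\le\Delta_N/(2\sigma_0^2)$.

A valid test has $\liminf E_{Q_0}(1-\psi_N)\ge1-\alpha$. By (2), $E_Q(1-\psi_N)$ stays away from zero. By Proposition 1, $E_{\bar P}(1-\psi_N)$ does not tend to zero.

*Sufficiency.* By A1(iv), $c_N$ and $g_N$ are bounded. Write $g_i=g_N(X_i)$. Then $\sum_iE|g_i|^2=\Delta_N$, and the first-order condition for $c_N$ gives $\sum_iEg_i=0$. With A1(iv) and the law of large numbers, this yields $\hat c=O_p(\Delta_N^{1/2}/N)$. Also $\sum_i|\hat g_i|^2\le\sum_i|g_i|^2=O_p(\Delta_N)$.

Put $\zeta_j=(X_j-EX_j)\beta_j$. Using $\sum_i\hat g_i=0$ and $g_i'X_i=0$,

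$$\sum_i\hat g_i'y_i=\sum_ig_i'(m_i-c_N)+\sum_{i\ne j}G_{ij}g_i'\zeta_j+\sum_{i,j}G_{ij}g_i'u_j+O_p(\Delta_N^{1/2}).$$

The first sum has mean $\Delta_N$ and variance $O(\Delta_N)$. The third has mean zero and variance $O(\|G\|^2\Delta_N)$. In the second, split $g_i$ into $Eg_i$ and $g_i-Eg_i$. The resulting linear part has variance $\lesssim\sum_i|Eg_i|^2$. The degenerate part has variance $\lesssim\sum_{i\ne j}G_{ij}^2E|g_i|^2$. Both parts have mean zero and variance $O(\Delta_N)$.

The numerator of $R_N(g_N)$ is thus $\Delta_N+O_p(\Delta_N^{1/2})$, and $R_N(g_N)\to_p\infty$. The statistic does not use the labels. ∎

**Corollary 3.** *In the setting of Theorem 2, no test of asymptotic level $\alpha$ is consistent if either*

*(a) the $X_i$ are identically distributed, or*

*(b) each unit's covariates have a time-invariant mean, and $A$ has equal row sums or $\delta=0$.*

*Proof.* In (a), $m(X)$ is constant. In (b), $m_i$ is a multiple of $\iota$ plus $(G\iota)_i\delta$, and the last term does not depend on $i$. In both cases $\Delta_N=0$. ∎

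Homophily in the levels of the covariates therefore does not help. Consistency needs more, for example groups that interact internally and whose covariates follow different trends.

**Remark 4.** The necessity proof uses validity under only one sequence of i.i.d. null laws, with smooth sub-Gaussian errors. In case (a) these laws have a common slope. The impossibility is therefore not caused by a large null class.

In the other direction, the instrument $g_N$ depends on the alternative. If the $X_i$ take values in a fixed set of $n$ points, it need not be known. The statistic $\sup_gR_N(g)^2$ is then the squared norm of a projection on a space of dimension at most $nT$, so its null mean is at most $LnT$. Rejecting when it exceeds $LnT/\alpha$ gives a single test that is consistent whenever any test is.

## 4 Extension: Longer panels and correlated effects

### 4.1 A randomization test

We now let $T$ vary with $N$ and take a single covariate. Let $y_t,x_t\in\mathbb R^N$ be the cross-sections in period $t$, and consider the reduced form

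$$y_t=(D+B)x_t+\lambda+\delta_t\iota+e_t . \tag{5}$$

The diagonal matrix $D$ holds the own slopes, and the spillover matrix $B$ has zero diagonal. The null is $B=0$. Model (1) has this form with $D+B=G\operatorname{diag}(\beta_i)$ if $A$ has equal row sums or $\delta=0$. When all $\beta_i\neq0$, $B=0$ is equivalent to $A=0$. Equation (5) also covers contextual effects.

Time effects absorb any spillover that reaches all units equally. Let $\bar b_j$ be the mean of the off-diagonal entries in column $j$ of $B$, and define

$$\tilde B_{ij}=(B_{ij}-\bar b_j)1\{i\ne j\},\qquad s=|\tilde B|^2/N .$$

**Assumption A2.** (i) The $x_{it}$ are independent over $i$ and $t$, have laws that do not depend on $t$, and are independent of the errors. The effects $\lambda$ and $\delta_t$ are arbitrary random variables.

(ii) $\|D+B\|\le K$, $\operatorname{Var}(x_{it})\ge1/K$ and $E(x_{it}-Ex_{it})^4\le K$. The process $(e_t)$ has mean zero and is covariance stationary, with $\|\operatorname{Var}(e_t)\|\le K$. For all $t,r$ and every orthogonal projection $M$, $\operatorname{Var}(e_t'Me_r)\le KN$.

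Part (ii) is needed only for power. For jointly normal errors, its last condition follows from the bound on $\|\operatorname{Var}(e_t)\|$, with a larger constant, whatever the serial dependence.

Let $n=\lfloor T/4\rfloor$, and write $\dot y_t=y_{2t}-y_{2t-1}$ for $t\le2n$. Define $\dot x_t$ and $\dot e_t$ likewise. Draw a uniformly random set $F$ of $\lfloor N/2\rfloor$ focal units. Let $J_F$ demean the focal coordinates and set the others to zero. Let $I_c$ set the focal coordinates to zero. For $t<r\le n$ and $\omega\in\{-1,1\}^n$, define

$$h_{tr}=\big(\dot y_t'J_F\dot y_r-\dot y_{t+n}'J_F\dot y_{r+n}\big)\,\dot x_t'I_c\dot x_r,\qquad S(\omega)=\sum_{t<r}\omega_t\omega_rh_{tr}.$$

The subtracted term removes the serial covariance of the errors. Let $p_F$ be the fraction of sign vectors with $S(\omega)\ge S(\iota)$. Repeat this for independent sets $F_1,\dots,F_T$, and reject if $p_{F_k}\le\alpha/\{k(k+1)\}$ for some $k$.

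**Theorem 5.** *Let $N\ge4$ and $T\ge8$. Under A2(i) and $B=0$, the test rejects with probability at most $\alpha$. Under A2(i)–(ii), it fails to reject with probability at most*

$$\frac{C}{\alpha(Ts)^2}+\frac{C}{NTs},$$

*where $C$ depends only on $K$.*

*Proof.* Under the null, all $J_F\dot y_t$ are functions of the errors and the focal covariates. Given these, the vectors $z_t=I_c\dot x_t$ are independent and symmetric. Each $p_F$ is therefore a valid randomization $p$-value, and the thresholds sum to at most $\alpha$.

For the power bound, fix $F$. Put $v_t=J_F(D+B)\dot x_t$, $\epsilon_t=J_F\dot e_t$ and

$$\Theta=Ev_tz_t'=J_F\tilde BI_c\operatorname{Var}(\dot x_t),\qquad \theta=|\Theta|^2 .$$

Then $h_{tr}=(v_t'v_r+v_t'\epsilon_r+\epsilon_t'v_r+R_{tr})z_t'z_r$, where $R_{tr}=\epsilon_t'\epsilon_r-\dot y_{t+n}'J_F\dot y_{r+n}$. Stationarity gives $ER_{tr}=0$, and A2(ii) gives $ER_{tr}^2\lesssim N$.

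Condition on the errors and on the covariates after period $2n$. The vectors $\dot x_1,\dots,\dot x_n$ remain i.i.d., and $E(a'\dot x_t)^4\lesssim|a|^4$ for every $a$. By Cauchy–Schwarz, the conditional second moment of $h_{tr}$ is $\lesssim N(N+|\epsilon_t|^2+|\epsilon_r|^2+R_{tr}^2)$. Hence $Eh_{tr}^2\lesssim N^2$.

Integrating $\dot x_r$ out of $h_{tr}$ leaves $(v_t+\epsilon_t)'\Theta z_t$. This has conditional mean $\theta$ and conditional variance $\lesssim\theta+|\Theta'\epsilon_t|^2$, whose expectation is $\lesssim\theta$. The Hoeffding decomposition gives

$$E\Big\{S(\iota)-\tbinom n2\theta\Big\}^2\lesssim n^3\theta+n^2N^2 .$$

When $S(\iota)>0$, Chebyshev's inequality gives $p_F\le\sum_{t<r}h_{tr}^2/S(\iota)^2$. For $a\le1$ we conclude that

$$\Pr(p_F>a\mid F)\lesssim\frac1{n\theta}+\frac{N^2}{an^2\theta^2}. \tag{6}$$

With $f=\lfloor N/2\rfloor$, the formula for the variance of a simple random sample gives

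$$E|J_F\tilde BI_c|^2=\Big(1-\frac fN\Big)\frac{f-1}{N-2}\,Ns\ge\frac{Ns}5 .$$

Also $|J_F\tilde BI_c|^2\le Ns$ for every $F$. So this quantity is at least $Ns/10$, and $\theta\ge cNs$, with probability at least $1/9$. Apply (6) to the first such $F_k$, with $a=\alpha/\{k(k+1)\}$. Its index has a geometric tail, so summing over $k$ gives the stated bound. The probability that there is no such set is at most $(8/9)^T\lesssim(Ts)^{-2}$, because $s\le K^2$. ∎

### 4.2 A lower bound for a given covariance matrix

The converse to Theorem 5 rests on the following bound.

**Proposition 6.** *Let $\Lambda$ be symmetric, with $N\times N$ blocks $\Lambda_{ij}$ of size $2\times2$. Suppose $\|\Lambda\|\le1/2$ and, for every $i$,*

$$\Lambda_{ii}=0,\qquad\sum_j\Lambda_{ij}=0,\qquad\sum_j|\Lambda_{ij}|^2\le s .$$

*Let $P$ and $Q$ be the laws of $T$ independent draws from $\mathcal N(0,I+\Lambda)$ and $\mathcal N(0,I)$, with two coordinates per unit. If $s\to0$, $Ts=O(1)$ and $T=o(N)$, then $\chi^2(\bar P,Q)=O(Ts)$.*

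*Proof. Step 1: setup.* Regard a permutation $\pi$ as a matching between $N$ left sites and $N$ right sites, and write $k^*$ for the partner of the left site $k$. Let $\Pi$ be its block permutation matrix. Put

$$H=\begin{pmatrix}\Lambda&0\\0&\Lambda\end{pmatrix},\qquad S=\begin{pmatrix}0&\Pi\\\Pi'&0\end{pmatrix},\qquad f_t=-\frac T2\log\det(I-tHS).$$

Let $\Psi(t)$ be the average of $e^{f_t}$ over $\pi$. A Gaussian integral shows that $1+\chi^2(\bar P,Q)$ is the average of $\det(I-\Lambda\Pi\Lambda\Pi')^{-T/2}$, which is $\Psi(1)$.

For $u\in[0,1]$, let $Z=Z(u)=(I-uHS)^{-1}H$. This matrix is symmetric, and $dZ/du=ZSZ$. Its blocks satisfy $\sum_c|Z_{ac}|^2\le4s$. Since $Z=H+uHSZ$, also $|Z_{ac}-H_{ac}|\le2s$. The left–right part of $Z$ has Frobenius norm at most $2|\Lambda\Pi\Lambda|$.

Fix $t\in(0,1]$ and write $f=f_t$. Let $\langle\cdot\rangle$ be the average over $\pi$ with weights proportional to $e^f$. Then

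$$\frac{d}{dt}\log\Psi(t)=\frac T2\langle\operatorname{tr}Z(t)S\rangle .$$

Since $\Psi(0)=1$, it suffices to show that the right side is $O(Ts)$ uniformly in $t$.

*Step 2: exchanging two partners.* For left sites $k\ne l$, a superscript $kl$ denotes evaluation after their partners are exchanged. In this proof $\Delta\varphi=\varphi^{kl}-\varphi$, and stars refer to the matching before the exchange.

Let $v$ be the block column with $I_2$ at $k$, $-I_2$ at $l$ and zeros elsewhere. Define $v^*$ in the same way from $k^*,l^*$. Put $V=[v\;v^*]$ and $J=\left(\begin{smallmatrix}0&I_2\\I_2&0\end{smallmatrix}\right)$. Then $S^{kl}=S-VJV'$. Let $b$ be the largest $|Z_{ac}|$ with $a,c\in\{k,l,k^*,l^*\}$, so that $b^2\le4s\to0$. The Woodbury and determinant identities give

$$\Delta Z=-uZV(I+uJV'ZV)^{-1}JV'Z, \tag{7}$$

$$\Delta f=-\frac T2\log\det(I+tJV'ZV)=-Tt\operatorname{tr}(v'Zv^*)+O(Tt^2b^2), \tag{8}$$

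with $u=t$ in (8). The left–right blocks of $H$ vanish, so $|v'Zv^*|\lesssim s$. Hence $|\Delta f|\lesssim Ts=O(1)$. The zero row sums of $\Lambda$ give

$$\sum_{k\ne l}ZVJV'=2NZS. \tag{9}$$

The exchange is an involution. Thus $\langle\varphi\rangle=\langle\varphi^{kl}e^{\Delta f}\rangle$ and $\langle\Delta\varphi\,(1+e^{\Delta f})\rangle=0$ for every function $\varphi$ of $\pi$. Because $\Delta f$ is bounded,

$$\langle\varphi\rangle\lesssim\langle\varphi^{kl}\rangle\quad\text{if }\varphi\ge0, \tag{10}$$

$$|\langle\Delta\varphi\rangle|\lesssim\langle|\Delta\varphi||\Delta f|\rangle . \tag{11}$$

Write $\mathbb M[\cdot]=N^{-1}\sum_{k\ne l}\langle\cdot\rangle$, and define

$$\Gamma=\mathbb M(\Delta f)^2,\qquad \gamma=\frac1N\big\langle|\Lambda\Pi\Lambda|^2\big\rangle\le s,\qquad \Phi(u)=\Big\langle\sum_a|Z_{aa}|^2\Big\rangle .$$

The weights depend on $t$ but not on $u$. The next three steps bound these quantities in terms of one another.

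*Step 3: matched blocks.* Let $U=\langle\sum_k|Z_{kk^*}|^2\rangle$. Then $\mathbb Mb^2\lesssim\Phi+U+s$. By (10), averaged over $l$, and (7),

$$U\lesssim\mathbb M|Z^{kl}_{kl^*}|^2\lesssim\gamma+\mathbb Mb^4\lesssim\gamma+s(\Phi+U+s).$$

As $s\to0$, the term $sU$ can be absorbed. Using also $\mathbb M|v'Zv^*|^2\lesssim U+\gamma$ and (8), we obtain

$$\mathbb Mb^2\lesssim\Phi+s,\qquad \Gamma\lesssim t^2T^2\{\gamma+s\Phi(t)+s^2\}. \tag{12}$$

*Step 4: diagonal blocks.* Let $w_a$ be the sum of $|Z_{ac}|^2$ over $c\in\{k,l,k^*,l^*\}$. Then $\sum_aw_a\lesssim s$ and $N^{-1}\sum_{k\ne l}w_a\lesssim s$. By (7),

$$\Delta Z_{aa}=-u(ZVJV'Z)_{aa}+O(ubw_a).$$

For $u>0$, put

$$\varphi=\sum_a|Z_{aa}|^2,\qquad m=\sum_aw_a|Z_{aa}|,\qquad\eta=u^{-2}\sum_a|\Delta Z_{aa}|^2 .$$

Then $|\Delta\varphi|\lesssim u(m+\eta)$, and Cauchy–Schwarz gives $\mathbb Mm^2\lesssim s^2\Phi$. By (9) and $dZ/du=ZSZ$,

$$\mathbb M\Delta\varphi=-2u\,\frac{d\Phi}{du}+O\big(u\,\mathbb M[bm+\eta]\big).$$

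Applying (11) and (12),

$$\frac{d\Phi}{du}\lesssim s\sqrt{\Phi(\Phi+s+\Gamma)}+\mathbb M\eta. \tag{13}$$

Each term of $(ZVJV'Z)_{aa}$ pairs one of $k,l$ with one of $k^*,l^*$. Since $\mathbb M\sum_a|Z_{ak}|^2|Z_{al^*}|^2\lesssim s^2$,

$$\mathbb M\eta\lesssim s^2+s^2\,\mathbb Mb^2+Y,\qquad Y=\Big\langle\sum_{k,a}|Z_{ak}|^2|Z_{ak^*}|^2\Big\rangle .$$

By (7), $|\Delta Z_{ac}|\lesssim b\sqrt{w_a}$ for each of the four sites $c$. Hence (10) gives

$$Y\lesssim\mathbb M\sum_a|Z^{kl}_{ak}|^2|Z^{kl}_{al^*}|^2\lesssim\mathbb M\sum_a\big(|Z_{ak}|^2|Z_{al^*}|^2+b^2w_a^2\big)\lesssim s^2+s^2\,\mathbb Mb^2 .$$

Thus $\mathbb M\eta\lesssim s^2(1+\Phi)$, and (13) yields $d\Phi/du\lesssim\Phi+s^2(1+\Gamma)$. Since $\Phi(0)=0$, Grönwall's inequality gives $\Phi\lesssim s^2(1+\Gamma)$. Insert this in (12) and use $T^2s^3\to0$ to get

$$\Gamma\lesssim t^2T^2(\gamma+s^2). \tag{14}$$

*Step 5: the overlap.* Let $g=|\Lambda\Pi\Lambda|^2$ and $F=\Lambda^2\Pi\Lambda^2$, so that $|F|^2\le g$. Restrict $v$ and $v^*$ to their own sides. Then $\Pi^{kl}=\Pi-v(v^*)'$, and

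$$\Delta g=-2\operatorname{tr}(v'Fv^*)+O(s^2),\qquad \mathbb M\Delta g=-4N\gamma+O(Ns^2).$$

Every block of $\Lambda^2$ has norm at most $s$, so an exchange moves each block of $F$ by $O(s^2)$. As in Step 3, (10) gives $\langle\sum_k|F_{kk^*}|^2\rangle\lesssim\gamma+Ns^4$. Hence $\mathbb M(\Delta g)^2\lesssim\gamma+Ns^4$. By (11), (14) and $Ts=O(1)$,

$$N\gamma\lesssim Ns^2+\sqrt{\Gamma(\gamma+Ns^4)}\lesssim Ns^2+(T+\sqrt N)(\gamma+s^2).$$

Since $T=o(N)$, we get $\gamma\lesssim s^2$. Therefore $\Gamma\lesssim t^2T^2s^2$, $\Phi\lesssim s^2$ and $\mathbb Mb^2\lesssim s$.

*Step 6: conclusion.* By (8) and (9), $\mathbb M\Delta f=-Tt\langle\operatorname{tr}Z(t)S\rangle+O(Tt^2s)$. By (11) with $\varphi=f$, $|\mathbb M\Delta f|\lesssim\Gamma\lesssim t^2T^2s^2$. Hence $T\langle\operatorname{tr}Z(t)S\rangle=O(Ts)$. ∎

### 4.3 The detection boundary

Call a sequence $B_N$ *balanced* if $\|B_N\|=O(1)$, every row and column of $\tilde B$ has squared norm $O(s)$ uniformly, and $|\tilde B\iota|^2/N=O(s)$. Thus no unit sends or receives much more than the average, and total exposures are nearly equal.

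Let $\mathcal A_N(K)$ contain the laws satisfying Assumption A2 with $B=B_N$. Size is taken over all laws satisfying A2(i) with $B=0$.

**Theorem 7.** *Let $B_N$ be balanced, and suppose $T=o(N)$ or $Ns\to\infty$. Let $K$ be a sufficiently large constant. Tests that are uniformly consistent over $\mathcal A_N(K)$ exist at every level $\alpha\in(0,1)$ if and only if*

$$Ts\to\infty .$$

*If $Ts\to0$, the minimum power of any test over these laws and their relabellings is at most its size plus $o(1)$.*

*Proof.* Sufficiency is Theorem 5. For necessity, suppose uniformly consistent tests exist at every level. A diagonal argument gives uniformly consistent tests $\psi_N$ whose size tends to zero. Suppose $Ts$ is bounded along a subsequence. On it, $T=o(N)$.

The columns of $\tilde B$ sum to zero. Let $r=\tilde B\iota$, and define

$$B^\circ_{ij}=\tilde B_{ij}-\frac{(N-1)r_i+r_j}{N(N-2)}\quad(i\ne j),\qquad B^\circ_{ii}=0 .$$

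Then $B^\circ$ has zero row and column sums, and $|B^\circ-\tilde B|^2\lesssim|r|^2/N\lesssim s$. Choose a constant $\sigma>0$ with $\|\tilde B\|,\|B^\circ\|\le\sigma/2$. Under $P$, let

$$x_t\sim\mathcal N(0,I),\qquad y_t=\tilde Bx_t+e_t,\qquad e_t\sim\mathcal N(0,\sigma^2I-\tilde B\tilde B'),$$

with all $x_t$ and $e_t$ independent. This is (5) with $D=\operatorname{diag}(\bar b)$ and $\delta_t=-\bar b'x_t$, so $P\in\mathcal A_N(K)$ for large $K$. Define $P^\circ$ and the null law $Q$ in the same way, with $B^\circ$ and $0$ in place of $\tilde B$. After dividing $y_t$ by $\sigma$, the covariance under $P^\circ$ is $I+\Lambda$ with

$$\Lambda_{ij}=\frac1\sigma\begin{pmatrix}0&B^\circ_{ji}\\B^\circ_{ij}&0\end{pmatrix}.$$

Along a further subsequence, either $T$ is constant or $s\to0$.

If $T$ is constant, apply Proposition 1 to $P$, with $w_i$ containing all the data of unit $i$. The product of the marginals of $P$ is $Q$. Consistency then forces $E_Q\psi_N\to1$, a contradiction.

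If $s\to0$, Proposition 6 gives $\chi^2(\bar P^\circ,Q)=O(Ts)$. Convexity and the formula for normal laws give

$$\mathrm{KL}(\bar P,\bar P^\circ)\le \mathrm{KL}(P,P^\circ)\lesssim T|\tilde B-B^\circ|^2\lesssim Ts .$$

By Cauchy–Schwarz, $E_Q\psi_N\to0$ implies $E_{\bar P^\circ}\psi_N\to0$. By (2), $E_{\bar P}\psi_N\to0$, again a contradiction.

Finally, if $Ts\to0$, both divergences vanish. So does the total variation distance between $\bar P$ and $Q$. ∎

The time effects in this proof depend on $x_t$. This is immaterial for any test that is invariant to time effects. The errors are correlated across units, and part (b) below shows that the boundary is not an artifact of that choice.

**Corollary 8.** *Consider the linear-in-means model*

$$y_t=\rho Wy_t+\beta x_t+\lambda+\delta_t\iota+u_t,$$

*with fixed $\rho\in(0,1)$ and $\beta\ne0$. Here $dW$ is the adjacency matrix of a network without loops in which all in-degrees and out-degrees equal $d=o(N)$.*

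*(a) The spillover matrix is balanced and $s\asymp1/d$. The boundary in Theorem 7 is $T/d\to\infty$.*

*(b) Suppose the network is vertex-transitive, as with equal-sized groups or a circle, and $\rho\le\rho_0(\beta)$ for a small constant $\rho_0(\beta)>0$. Then $T/d\to\infty$ remains necessary when all $x_{it}$ and $u_{it}$ are independent standard normal, with time effects still unrestricted.*

*Proof.* (a) Here $G=(I-\rho W)^{-1}$ and $\|W\|=1$. Since $G-I=\rho WG=\rho GW$, its rows and columns have squared norm $O(1/d)$. Also $\bar b_j=O(1/N)$ and $G_{ii}-1=\rho^2(WGW)_{ii}=O(1/d)$. The matrix $G$ has equal row sums, so the row sums of $\tilde B$ are $O(1/d)$. Finally, $G_{ij}\ge\rho/d$ on each of the $Nd$ links, which gives $s\gtrsim1/d$.

(b) Take $\lambda=0$ and, for the moment, $\delta=0$. Let $\Sigma$ be the covariance of the stacked pairs $(x_{it},y_{it}-\beta x_{it})$ in one period. The bounds in (a) show that $\|\Sigma-I\|=O(\rho)$ and that the block rows of $\Sigma-I$ have squared norm $O(1/d)$. By transitivity,

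$$\Sigma=I\otimes\Sigma_0+\iota\iota'\otimes\Sigma_1+\Lambda_0,$$

where $\Sigma_1=O(\rho/N)$ is the average off-diagonal block, and $\Lambda_0$ has zero diagonal blocks and zero block row sums.

The cross-sectional means are independent of the deviations from them. The middle term affects only the law of the mean outcome given the mean covariate, so a choice of time effects removes it. After each pair is multiplied by $\Sigma_0^{-1/2}$, the covariance satisfies the matrix conditions of Proposition 6, with $s=O(1/d)$, provided $\rho$ is small. The comparison law $\mathcal N(0,I\otimes\Sigma_0)$ is a null law. If $T/d$ is bounded along a subsequence, we conclude as in Theorem 7, using Proposition 6 if $d\to\infty$ and Proposition 1 otherwise. ∎

## 5 Conclusion

Without information on the network, a large cross-section does not substitute for time periods. For fixed $T$, peer effects can be detected consistently exactly when they show up as misspecification of the regression for a single unit. For balanced networks the required panel length is of order $1/s$, which is the number of peers in the linear-in-means model. A test that is valid under arbitrary correlated effects attains this rate.

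The fixed-$T$ result uses bounded covariates and errors with a normal component. It does not cover networks formed from realized covariates, such as the simulation design of Boot and Juodis (2026). The lower bound for growing $T$ is a worst case over nuisance parameters and excludes dominant units, although Theorem 5 does not require balance. We have also not determined the best attainable power when it lies strictly between the size and one.
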